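\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Concluding remark}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\fl}{\mathbb{F}_\ell}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\tg}{\widetilde{G}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
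\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Cohomology of twisted toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
Let $X$ be a nonsingular complete toric variety and let $E\to B$ be a
principal bundle under the full automorphism group of $X$. We give an integral
Stanley--Reisner presentation of the cohomology ring of the associated bundle
$E(X)$ in (i) singular cohomology, (ii) every complex oriented theory,
(iii) every oriented motivic theory, and (iv) algebraic $K$-theory over a
possibly singular base. The polynomial ring is replaced by the cohomology of a
gerbe, and the monomial relations by transfers of Euler classes. When the
structure group is the torus, this specializes to the theorem of Sankaran and
Uma. In (i)--(iii) we also treat non-complete fibres, and prove that the
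presentation holds for all bundles if and only if the fan is Cohen--Macaulay.

\section{Introduction}

Let $T$ be a complex torus of dimension $n$, with character lattice $M$ and
cocharacter lattice $N$. Let $X=X(\Delta)$ be the toric variety of a
nonsingular fan $\Delta$ in $N$. We assume that $\Delta$ contains an
$n$-dimensional cone, but not that it is complete. Let $v_1,\dots,v_d$ be the
primitive generators of its edges. We regard $\Delta$ as a simplicial complex
on $\{1,\dots,d\}$ and write $\cj$ for the set of all nonempty unions of
minimal non-faces. Put
\[
D_J=\{z\in\bc^d : z_j=0\text{ for all }j\in J\},\qquad
Z=\bc^d\setminus\bigcup_{J\in\cj}D_J .
\]
The $v_j$ define a surjection $(\bc^*)^d\to T$ whose kernel $S$ is a torus, and
$Z\to Z/S=X$ is a principal $S$-bundle \cite{cox}.

Sankaran and Uma \cite{su} found presentations for the cohomology ring, the
Chow ring and the two $K$-rings of a bundle with fibre $X$ and structure group
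$T$, for complete fans satisfying a shelling condition. We consider a larger
structure group $G$. Let
\[
L=\{g\in GL_d(\bc) : gZ=Z,\ gSg^{-1}=S\}.
\]
If $X$ is not complete, put $\tg=L$ and $G=L/S$. If $X$ is complete, put
$G=\Aut(X)$ and let $\tg$ be the normalizer of $S$ in $\Aut(Z)$. In both cases
\[
G=\tg/S,\qquad \tg=\mathcal U\rtimes L
\]
with $\mathcal U$ unipotent; in the complete case this is Cox's theorem
\cite[\S4]{cox}. The group $G$ contains $T\rtimes\Gamma$, where $\Gamma$ is the
finite group of automorphisms of $N$ preserving $\Delta$.

Let $E\to B$ be a principal $G$-bundle, either topological or algebraic. In the
algebraic case we require only \'etale local triviality. For a $G$-variety $P$
put $E(P)=E\times_GP$. If $X$ is complete, every \'etale locally trivial family
with fibre $X$ has the form $E(X)$. Examples are projective bundles,
Severi--Brauer schemes and smooth families of del Pezzo surfaces of degree six.
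We consider a cohomology theory $h$ in one of four settings.

\begin{enumerate}
\item[(i)] $h=H^*(-;\bz)$, and $B$ is any topological space.
\item[(ii)] $h$ is a complex oriented multiplicative theory, such as $K^*$ or
$MU^*$, and $B$ is a finite-dimensional CW complex.
\item[(iii)] $h=h^{*,*}$ is represented by an oriented motivic ring spectrum
over $\bc$, and $B$ is a nonsingular variety. Examples are higher Chow groups,
algebraic $K$-theory and algebraic cobordism.
\item[(iv)] $h=\ck_*$ is the $K$-theory of perfect complexes, in all degrees,
and $B$ is any quasi-compact quasi-separated $\bc$-scheme.
\end{enumerate}

For a $\tg$-variety $P$, let $h_E(P)$ be the $\tg$-equivariant cohomology of
$E\times P$. In (i)--(iii) this means Borel cohomology, for which a model is
given in \S2. In (iv) it means the $K$-theory of the stack $[(E\times P)/\tg]$.
Thus $h_E(\pt)$ is the cohomology of the gerbe of liftings of $E$ to $\tg$,
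which is a bundle over $B$ with fibre $BS$. Since $h_E(Z)=h(E(X))$, the map
$Z\to\pt$ induces a homomorphism of $h(B)$-algebras
\[
\kappa:h_E(\pt)\longrightarrow h(E(X)).
\]
The group $\tg$ permutes the subspaces $D_J$ through its quotient $L$. Hence
the spaces $\bc^d/D_J$ form an equivariant vector bundle on the finite set
$\cj$. Let $e\in h_E(\cj)$ be its Euler class, and let
$\tr:h_E(\cj)\to h_E(\pt)$ be the transfer.

\begin{definition}
Let $I$ be the ideal of $h_E(\pt)$ formed by the elements $\tr(e\cdot y)$ with
$y\in h_E(\cj)$. We put $R=R(h,E,\Delta)=h_E(\pt)/I$.
\end{definition}

The tautological section of $\bc^d/D_J$ has no zero on $Z$, so $\kappa(I)=0$.
For a $T$-bundle, $R$ is the ring of \cite{su} written with the formal group
law of $h$; see Lemma \ref{explicit}.

We call $\Delta$ \emph{Cohen--Macaulay} if
\[
\widetilde H_i(\lk\tau;\bz)=0\qquad\text{for all $\tau\in\Delta$ and }
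i<n-\dim\tau-1 ,
\]
where $\tau=0$ is allowed and $\widetilde H_{-1}(\emptyset)=\bz$. By Reisner's
theorem \cite{re}, this means that the Stanley--Reisner ring $\fl[\Delta]$ is
Cohen--Macaulay for every prime $\ell$. All complete fans have this property,
and so do all fans whose support meets the unit sphere in an $(n-1)$-ball.

\begin{theorem}\label{main}
Let $X$, $G$ and $E$ be as above.

\noindent
{\rm(1)} If $\Delta$ is Cohen--Macaulay, then in each of the settings
{\rm(i), (ii), (iii)} the map $\kappa$ induces an isomorphism of
$h(B)$-algebras
\[
R(h,E,\Delta)\cong h(E(X)).
\]
{\rm(2)} Conversely, if this holds for all bundles and all theories in any one
of these three settings, then $\Delta$ is Cohen--Macaulay.

\noindent
{\rm(3)} If $\Delta$ is complete, the isomorphism also holds in setting
{\rm(iv)}.
\end{theorem}

For example, let $G'$ be any closed subgroup of $G$, with preimage $\tg'$ in
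$\tg$. Part (1) with $B=BG'$ presents $H^*_{G'}(X;\bz)$ as a quotient of
$H^*(B\tg';\bz)$. This applies to every finite group of automorphisms of a
nonsingular complete toric variety.

The proof in \cite{su} rests on the Leray--Hirsch theorem, which fails here.
For the universal $\bp^1$-bundle one has $H^3(BPGL_2;\bz)=\bz/2$, whereas the
total space is homotopy equivalent to $\bc\bp^\infty$. Our main step is instead
a vanishing theorem for the cobordism motive of $E(X)$ over $B$, proved in \S3.
There the Cohen--Macaulay condition is combined with Smith theory, which
controls the monodromy. In \S4 we deduce that the presentation splits at the
level of motives, and so holds in all oriented theories at once. Part (3) is
proved in \S5 by a direct argument with correspondences. The passage from
vanishing to splitting is the mechanism of Bondarko's weight structures
\cite{bo}. The use of the diagonal to produce generators goes back to
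Ellingsrud and Str{\o}mme \cite{es}.

Most of the work following \cite{su} keeps the structure group $T$. Dasgupta,
Khan and Uma \cite{dku} removed the shelling condition for singular cohomology
and topological $K$-theory. Joshua and Krishna \cite{jk} treated higher
$K$-theory. Carocci, Monin and Nabijou \cite{cmn} treated Chow theory, allowing
singular fibres; see also \cite{hkm,uma}. Koto \cite{ko} describes the
cohomology of the non-split toric bundles built from vector bundles, whose gerbe
is trivial. Twisted toric varieties over a field were studied by Merkurjev and
Panin \cite{mp} and by Duncan \cite{du}. In particular, \cite{mp} shows that the
$K$-theory of a nonsingular projective one is a direct summand of that of a
separable algebra. When $B$ is a point, the role of the Cohen--Macaulay
condition is known from \cite{bbfk,ba,fr}, and the cobordism ring was computed
in \cite{ku}. What Theorem \ref{main} adds is the integral presentation in the
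presence of monodromy and of a nontrivial gerbe, in all oriented theories and
for the exact range of fans.

\section{The ring $R$}

In this section we give a model for $h_E$, compute $R$ when the gerbe is
trivial, and prove part (2) of the main theorem.

Until the end of \S4 we are in settings (i)--(iii). In (i) we replace $B$ by a
CW approximation. The bundle $E/(L/S)\to B$ has fibre $\mathcal U$, and the
lower central series of $\mathcal U$ exhibits it as a tower of affine bundles.
In the topological settings it therefore has a section. In setting (iii),
pulling back along it changes none of the groups in the theorem. So we may and
do assume, until the end of \S4, that $\tg=L$ and $G=L/S$.

For $k\geq1$ put
\[
Z_k=(\bc^d)^k\setminus\bigcup_{J\in\cj}D_J^k ,
\]
with the diagonal action of $L$. Embed $Z_k$ in $Z_{k+1}$ by appending the zero
vector. The quotients $Z_k/S$ are instances of the wedge construction of
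\cite{bbcg}.

\begin{lemma}\label{wedge}
The torus $S$ acts freely on $Z_k$, and $X_k=Z_k/S$ is a nonsingular toric
variety whose fan $\Delta_k$ contains a cone of full dimension. If $\Delta$ is
Cohen--Macaulay, so is $\Delta_k$.
\end{lemma}

\begin{proof}
Write a point of $Z_k$ as a $d\times k$ matrix with rows $z_j$. The map
$z\mapsto(\|z_j\|)_j$ takes values in $Z$ and is equivariant for
$s\mapsto|s|$. An element of $S$ that fixes $z$ also fixes its image. Since $S$
acts freely and properly on $Z$, it does so on $Z_k$. The quotient is thus a
separated nonsingular toric variety of dimension $n+(k-1)d$.

Its Stanley--Reisner ring is $\bz[\Delta]\otimes_{\bz[x_j]}\bz[x_{ja}]$, where
$x_j\mapsto x_{j1}\cdots x_{jk}$. This ring is finite and free over the
polynomial ring over $\bz[\Delta]$ in the $(k-1)d$ elements $x_{ja}-x_{j1}$,
$a>1$. The remaining assertions follow.
\end{proof}

For a nonsingular $L$-variety $P$ put
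\[
P_E=\colim_k\,(E\times P\times Z_k)/L .
\]
The action on $E\times Z_k$ is free, and the $Z_k$ form an admissible gadget in
the sense of \cite[\S4.2]{mv}. So $P_E$ is a model of the Borel construction,
and $h_E(P)=h(P_E)$. Note that
\begin{equation}\label{model}
\pt_E=\colim_kE(X_k),\qquad \cj_E=\pt_E\times_BE(\cj),\qquad Z_E\simeq E(X).
\end{equation}
To see the last equivalence directly, use the equivariant homotopy
$(z;w)\mapsto(z;(1-t)w,tz)$. It deforms the inclusion
$Z\times Z_k\to Z\times Z_{k+1}$, over $Z$, to a map that factors through $Z$.

Number the edges so that $v_1,\dots,v_n$ span a cone, and let $u_1,\dots,u_n$
be the dual basis. Write $+_h$ for the formal group law of $h$ and $[a]x$ for
formal multiples. Power series rings are understood in the graded sense.

\begin{lemma}\label{explicit}
{\rm(a)} Suppose that $E$ is induced from a principal bundle under the identity
component $L^0$ of $L$. Then $R$ is the quotient of
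$h(B)[[y_1,\dots,y_{d-n}]]$ by the Euler classes of the bundles associated to
$\bc^d/D_J$, where $J$ runs over the minimal non-faces.

\noindent
{\rm(b)} Suppose that $E$ is induced from a principal $T$-bundle, and let
$r_i\in h(B)$ be the first Chern class of the line bundle associated to $u_i$.
Then $R$ is the quotient of $h(B)[[x_1,\dots,x_d]]$ by the elements
\[
\prod_{j\in J}x_j\quad(J\notin\Delta),\qquad
\bigl([\langle u_i,v_1\rangle]x_1+_h\cdots+_h[\langle u_i,v_d\rangle]x_d\bigr)
-r_i\quad(1\leq i\leq n).
\]
\end{lemma}

\begin{proof}
(a) The torus $S$ is central in $L^0$, so the given lifting identifies $\pt_E$
with $B\times BS\simeq B\times(\bp^\infty)^{d-n}$. Since $L^0$ fixes every
element of $\cj$, the transfer is summation over $\cj$. If $J\subset J'$, then
$\bc^d/D_J$ is a quotient of $\bc^d/D_{J'}$, so the first Euler class divides
the second. This proves (a).

(b) A splitting of $(\bc^*)^d\to T$ puts us in case (a). Let $x_j$ be the Chern
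class of the $j$th coordinate character $t_j$. The Euler class of $\bc^d/D_J$
is $\prod_{j\in J}x_j$. The character $u_i$ pulls back to
$\prod_jt_j^{\langle u_i,v_j\rangle}$, which gives the second family of
relations. These relations express $x_1,\dots,x_n$ in terms of
$x_{n+1},\dots,x_d$, and the latter may be taken as the variables in (a).
\end{proof}

For singular cohomology and the Chow ring, (b) is the presentation of
\cite{su}, up to the sign convention for associated line bundles. For
$K$-theory the relations become the multiplicative relations of \cite{su}. They
force the $x_j$ to be nilpotent, since the $r_i$ are, so power series may be
replaced by polynomials. The case of a compact Hausdorff base follows from that
of finite complexes by continuity.

\begin{remark}
For twisted bundles the minimal non-faces do not suffice. Let $\bz/2$
interchange the factors of $\bp^1\times\bp^1$ and take $B=B\bz/2$. Then
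$\cj=\{J_1,J_2,J_1\cup J_2\}$. Restrict from $S\rtimes\bz/2$ to the diagonal
subgroup $\bc^*\times\bz/2$, whose classifying space has cohomology
$\bz[x,t]/(2t)$. The transfers from $\{J_1,J_2\}$ become multiples of $2$,
whereas the Euler class of $J_1\cup J_2$ becomes $x^2(x+t)^2$.
\end{remark}

The next statement shows that our two standing assumptions on the fan are also
forced.

\begin{proposition}\label{converse}
Let $\Delta$ be any simplicial fan in $N$, and let $u\in M$ act on
$\bz[\Delta]$ as $\sum_j\langle u,v_j\rangle x_j$. Suppose that for every
principal $T$-bundle there is an isomorphism of graded $H^*(B;\bz)$-algebras
\[
H^*(E(X);\bz)\cong H^*(B;\bz)\otimes_{\Sym M}\bz[\Delta].
\]
Then $\Delta$ is nonsingular, contains an $n$-dimensional cone, and is
Cohen--Macaulay.
\end{proposition}

\begin{proof}
Taking $B$ to be a point shows that $H^*(X;\bz)$ lies in even degrees. For
$B=S^1\cup_\ell e^2$ the same holds for $H^*(B\times X;\bz)$. By the K\"unneth
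formula, $H^*(X;\bz)$ then has no $\ell$-torsion. Hence $H^*_T(X;\bz)$ is
finite and free over $\Sym M$. Taking $B=BT$, we find that $\bz[\Delta]$ is
finite and free over $\Sym M$.

Thus $\fl[\Delta]$ is Cohen--Macaulay of dimension $n$ for every $\ell$. For
each cone $\sigma$, its quotient $\fl[x_j:j\in\sigma]$ is finite over $\Sym M$.
So $M\to\fl^{\sigma}$ is onto for every $\ell$, and $\sigma$ is nonsingular.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}(2):}
In setting (i), apply Lemma \ref{explicit}(b) and Proposition \ref{converse}.
Settings (ii) and (iii) both contain singular cohomology with coefficients in
$\fl$. For this theory and $B$ a point, surjectivity of $\kappa$ shows that
$H^*(X;\fl)$ lies in even degrees. So $H^*_T(X;\fl)$, which is $\fl[\Delta]$ by
\cite{bdp}, is finite and free over $H^*(BT;\fl)$. It is therefore
Cohen--Macaulay. \hfill$\Box$

\section{A vanishing theorem}

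In this section $B$ is a nonsingular variety and $E$ is algebraic. In general
$E(P)$ is only an algebraic space. Such spaces are Nisnevich locally schemes,
and the formalism below extends to them \cite{kr}.

Let $\cd(B)$ be the homotopy category of modules over the algebraic cobordism
spectrum $\MGL$ in motivic spectra over $B$. Its unit is denoted by $\one$. For
a simplicial Nisnevich sheaf $W$ on smooth $B$-schemes we write
$[W]=\MGL\wedge\Sigma^\infty W_+$; no base point is added if $W$ is already
pointed. For $A\in\cd(B)$ and $f:W\to B$ put
\[
A^{p,q}(W)=\Hom_{\cd(W)}(\one,\Sigma^{p,q}f^*A).
\]
If $f$ is smooth, this is $\Hom_{\cd(B)}([W],\Sigma^{p,q}A)$. We use the six
operations and continuity \cite{cd}, together with the following facts.

\begin{enumerate}
\item[(F1)] \emph{Purity} \cite{mv,de}. Let $i:C\to W$ be a closed embedding of
codimension $c$ between spaces smooth over $\bc$. Then
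$i^!\one\cong\Sigma^{-2c,-c}\one$, and hence
$i^!A\cong\Sigma^{-2c,-c}i^*A$ for dualizable $A\in\cd(W)$. If $C$ and $W$ are
smooth over $B$, then $[W/(W\setminus C)]\cong\Sigma^{2c,c}[C]$.
\item[(F2)] \emph{Duality} \cite{cd,de}. If $W$ is smooth and projective of
relative dimension $m$, then $[W]$ is dualizable with dual
$\Sigma^{-2m,-m}[W]$. For $m=0$ this gives the transfer $\one\to[W]$.
\item[(F3)] If $W$ is smooth over a field $F$ of characteristic zero, then
$\MGL^{p,q}(W)=0$ for $p>2q$. Moreover $\MGL^{0,0}(F)=\bz$. Both statements
follow from the spectral sequence from motivic cohomology to $\MGL$
\cite[\S8]{ho}.
\end{enumerate}

Call $A\in\cd(B)$ \emph{good} if $A^{p,q}(W)=0$ for all $p>2q$ and all $W$
smooth and of finite type over $B$. We shall prove that $[E(X)]$ is good when
$\Delta$ is Cohen--Macaulay. We begin with two lemmas over a field
$F\supset\bc$.

\begin{lemma}\label{smith}
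Let $\Gamma$ be any finite group and $E$ a $\Gamma$-torsor over $F$. Let
$\Lambda$ be a finite pointed $\Gamma$-simplicial set with
$\widetilde H_*(\Lambda;\bz)=0$. Then $[E(\Lambda)]=0$ in $\cd(F)$.
\end{lemma}

\begin{proof}
Since $\cd(F)$ is compactly generated, it suffices to prove this after
localizing at each prime $\ell$. Let $\Gamma_\ell$ be a Sylow subgroup. By
(F3), the composite $\one\to[E(\Gamma/\Gamma_\ell)]\to\one$ is an integer.
Computing over an algebraic closure shows that it is the index of
$\Gamma_\ell$, which is prime to $\ell$. We may therefore pull back to
$E(\Gamma/\Gamma_\ell)$ and assume that $\Gamma$ is an $\ell$-group.

The stalk of $E(\Lambda)$ at a henselian local scheme is the fixed set
$\Lambda^{\Gamma'}$, where $\Gamma'\subset\Gamma$ is the image of the Galois
group of the residue field. By Smith theory this finite complex is
$\fl$-acyclic, hence $\bz_{(\ell)}$-acyclic. So the $\ell$-localized
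$S^1$-suspension spectrum of $E(\Lambda)$ has contractible stalks, and is zero.
The same then holds for $[E(\Lambda)]_{(\ell)}$.
\end{proof}

In the next lemma, $V$ is any nonsingular toric variety, with fan $\Phi$, torus
$O$ and boundary $\partial V=V\setminus O$. Let $\Lambda(\Phi)$ be the nerve of
the poset $\Phi$ modulo the nerve of $\Phi\setminus\{0\}$. It is the unreduced
suspension of the link of the zero cone.

\begin{lemma}\label{boundary}
Let a finite group $\Gamma$ act on $\Phi$ by lattice automorphisms, and let $E$
be an $(O\rtimes\Gamma)$-torsor over $F$. Then
\[
[E(V)/E(\partial V)]\cong[E(O)]\otimes[E(\Lambda(\Phi))].
\]
\end{lemma}

\begin{proof}
Consider the simplicial scheme $V_\bullet$ over $V$ with
$V_p=\coprod_{\sigma_0\leq\cdots\leq\sigma_p}U_{\sigma_0}$, where $U_\sigma$ is
the affine chart of $\sigma$. Let $\partial V_\bullet$ be the preimage of
$\partial V$.

Let $w$ be a map from a henselian local scheme to $E(V)$, and let
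$\Gamma'\subset\Gamma$ be the image of the Galois group of the residue field.
Geometrically, the closed point lands in the orbit of a cone $\sigma$ fixed by
$\Gamma'$. By Hensel's lemma, the lifts of $w$ to $E(V_\bullet)$ form the nerve
of the poset of $\Gamma'$-fixed cones containing $\sigma$. This poset has a
least element. Hence $E(V_\bullet)\to E(V)$ and
$E(\partial V_\bullet)\to E(\partial V)$ are equivalences on stalks.

For $\sigma\neq0$, take the one-parameter subgroup given by the sum of the
primitive generators of $\sigma$. Its action extends to a map
$\ba^1\times U_\sigma\to U_\sigma$ which preserves the boundary and sends
$\{0\}\times U_\sigma$ into it. These maps are compatible with
$O\rtimes\Gamma$. So the simplicial subobject of
$E(V_\bullet)/E(\partial V_\bullet)$ formed by the chains with $\sigma_0\neq0$
is $\ba^1$-contractible in each degree. The quotient by this subobject is
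$E(O)_+\wedge E(\Lambda(\Phi))$.
\end{proof}

Say that $A\in\cd(F)$ has \emph{property} (V) if $A^{p,q}(F)=0$ for $p>2q$.
This property is preserved by extensions, by cones, and by direct images from
finite \'etale $F$-algebras. By (F2) and (F3), it holds for $[W]$ when $W$ is
smooth and projective.

\begin{lemma}\label{field}
If $\Delta$ is Cohen--Macaulay and $E$ is a $G$-torsor over $F$, then $[E(X)]$
has property {\rm(V)}.
\end{lemma}

\begin{proof}
The normalizer of $(\bc^*)^d$ in $L$ consists of monomial matrices. So $T$ is a
maximal torus of $G$, with normalizer $T\rtimes\Gamma$. The twisted group
$\Aut_G(E)$ has a maximal torus defined over $F$ \cite[18.2]{bor}, and this
gives a rational point of $E/(T\rtimes\Gamma)$. We may thus take $E$ to be a
$(T\rtimes\Gamma)$-torsor.

Let $X_{\leq m}$ be the union of the orbits of dimension at most $m$. Let
$V^m$ be the disjoint union of the orbit closures $V(\tau)$ of dimension $m$.
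The map $E(V^m)\to E(X_{\leq m})$ is finite, and is an isomorphism away from
$E(X_{\leq m-1})$. A map from a connected smooth scheme to $E(X_{\leq m})$
that does not land in $E(X_{\leq m-1})$ therefore lifts uniquely to $E(V^m)$,
by normality. Hence, as sheaves on smooth schemes,
\[
E(X_{\leq m})/E(X_{\leq m-1})\cong E(V^m)/E(\partial V^m).
\]
It follows that $[E(X)]$ is an iterated extension of direct images of the
objects
\[
Q_\tau=[E(V(\tau))/E(\partial V(\tau))].
\]
Here $Q_\tau$ is formed over the finite \'etale scheme $E(\Gamma/\Gamma_\tau)$,
where the structure group reduces to $T\rtimes\Gamma_\tau$. We show that each
$Q_\tau$ has property (V).

Suppose that $V(\tau)$ is not complete. Then $\lk\tau$ embeds as a proper
closed subset of a sphere of dimension $n-\dim\tau-1$, so it has no reduced
homology in that degree. By the Cohen--Macaulay condition it is acyclic. Lemmas
\ref{smith} and \ref{boundary} give $Q_\tau=0$.

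It remains to prove (V) for $[E(V)/E(\partial V)]$ whenever $V$, as in Lemma
\ref{boundary}, is complete. We use induction on $\dim V$, for all fields at
once. In this case $\Lambda(\Phi)$ is equivariantly homeomorphic to the
one-point compactification of the real vector space containing $\Phi$. The
stalks of $E(\Lambda(\Phi))$ are fixed sets, so up to equivalence this sheaf
does not depend on the complete fan $\Phi$. By Lemma \ref{boundary} we may
therefore replace $\Phi$ by a nonsingular projective invariant fan in the same
lattice, which exists by \cite{chs}. Then $[E(V)]$ has property (V). So does
$[E(\partial V)]$, by the filtration above and the inductive hypothesis. Hence
so does the cone $[E(V)/E(\partial V)]$.
\end{proof}

\begin{proposition}\label{good}
If $\Delta$ is Cohen--Macaulay, then $[E(X)]$ and $[\pt_E]$ are good objects of
$\cd(B)$.
\end{proposition}

\begin{proof}
We first show, by induction on the dimension, that $[E(P)]$ is dualizable for
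every nonsingular $G$-variety $P$. Let $P'\subset P$ be dense, open and
invariant. Its complement has a stratification by nonsingular invariant
subvarieties of smaller dimension. By (F1) and induction, $[E(P)]$ is
dualizable if and only if $[E(P')]$ is. By Sumihiro's theorem \cite{sum} and
equivariant resolution of singularities, some such $P'$ has a nonsingular
projective equivariant completion with a linearized ample bundle. Now (F2)
applies to this completion.

Put $A=[E(X)]$. We prove that $A^{p,q}(W)=0$ for $p>2q$ and every $W\to B$ with
$W$ smooth over $\bc$, by induction on $\dim W$. By Lemma \ref{field} and
continuity, any class in $A^{p,q}(W)$ vanishes on a dense open subset. It thus
comes from cohomology with supports in the complement. Stratify the complement
by smooth pieces $C$, of codimension $c>0$. Since $A$ is dualizable, (F1)
identifies the contribution of $C$ with $A^{p-2c,q-c}(C)$, which is zero by
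induction. So $A$ is good.

By Lemma \ref{wedge} this applies to every $[E(X_k)]$. The objects $[W]$ are
compact, so the colimit $[\pt_E]$ in (\ref{model}) is good too.
\end{proof}

\section{Oriented cohomology}

We now prove part (1) of the main theorem. We keep the notation of \S3. The
first lemma does not need the Cohen--Macaulay condition.

\begin{lemma}\label{exact}
Let $A\in\cd(B)$ be good. For a nonsingular $L$-variety $P$ put
$H(P)=\bigoplus_q\Hom([P_E],\Sigma^{2q,q}A)$. Then the sequence
\[
H(\cj)\xrightarrow{\ \tr(e\,\cdot\,)\ }H(\pt)\longrightarrow H(Z)
\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Let $W'$ be an invariant open subset of a nonsingular $G$-variety $W$.
Stratifying the complement and using (F1), we get
\begin{equation}\label{van}
\Hom\bigl([E(W)/E(W')],\Sigma^{2q+1,q}A\bigr)=0 .
\end{equation}
The same vanishing holds for $[P_E/P'_E]$, where $P'\subset P$ is open and
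$L$-invariant. Indeed, it holds at each finite stage of the colimit. The
inclusion $Z_k\to Z_{k+1}$ is the zero section of $Z_k\times\bc^d$ followed by
an open embedding. So the cone of each transition map again has the form in
(\ref{van}), with
\[
W=(P\times Z_{k+1})/S,\qquad
W'=\bigl((P'\times Z_{k+1})\cup(P\times Z_k\times\bc^d)\bigr)/S .
\]
The tower of groups in degree $(2q,q)$ therefore has surjective maps, and the
$\lim^1$ term of the Milnor sequence vanishes.

Write $H_C(P)$ for the group with supports in an invariant closed subset $C$.
Applying this vanishing to the open set $P'\cup(P\setminus C)$, we find that
\begin{equation}\label{onto}
H_C(P)\longrightarrow H_{C\cap P'}(P')\quad\text{is onto.}
\end{equation}
In particular $H(\pt)=H(\bc^d)\to H(Z)$ is onto.

To find the kernel, let $\cj_m=\{J\in\cj:|J|=m\}$ and put
\[
P_m=\bc^d\setminus\bigcup_{J\in\cj,\ |J|>m}D_J,\qquad
C_m=\coprod_{J\in\cj_m}D_J\times\{J\}\ \subset\ \bc^d\times\cj_m .
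\]
Thus $P_0=Z$ and $P_d=\bc^d$. By the Thom isomorphism, the image of the
transfer $H_{C_m}(\bc^d\times\cj_m)\to H(\bc^d)$ is $\tr(e\cdot H(\cj_m))$.

Since $\cj$ is closed under unions, distinct subspaces $D_J$ with $|J|=m$ do
not meet in $P_m$. So the projection maps $C'_m=C_m\cap(P_m\times\cj_m)$
isomorphically onto $P_m\setminus P_{m-1}$. By \'etale excision, the transfer
\[
H_{C'_m}(P_m\times\cj_m)\longrightarrow H_{P_m\setminus P_{m-1}}(P_m)
\]
is an isomorphism.

Now suppose that $x\in H(\bc^d)$ vanishes on $P_{m-1}$. Its restriction to
$P_m$ is the transfer of a class supported on $C'_m$. By (\ref{onto}), this
class extends to one supported on $C_m$. Subtracting the transfer of the
extension from $x$, we obtain a class that vanishes on $P_m$. Doing this for
$m=1,\dots,d$ proves the lemma.
\end{proof}

\begin{remark}
Motivic cohomology, algebraic $K$-theory and $\MGL$ are represented by good
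objects. So the presentations of the Chow ring, of $\ck_0$ and of
$\MGL^{2*,*}$ over a nonsingular base hold even if $\Delta$ is not
Cohen--Macaulay.
\end{remark}

The two maps in Lemma \ref{exact} are induced by morphisms
\[
[E(X)]\xrightarrow{\ \iota\ }[\pt_E]\xrightarrow{\ \epsilon\ }
\bigoplus_m\Sigma^{2m,m}[(\cj_m)_E]
\]
in $\cd(B)$. Here $\epsilon$ is the transfer followed by multiplication by $e$.

\begin{proposition}\label{split}
If $\Delta$ is Cohen--Macaulay, there are morphisms $\rho$ and $\beta$ in
$\cd(B)$ such that
\begin{equation}\label{identities}
\rho\,\iota=1,\qquad \iota\rho+\beta\epsilon=1 .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{good}, Lemma \ref{exact} applies to $A=[E(X)]$. It shows
that the identity of $[E(X)]$ has the form $\rho\,\iota$. The lemma also
applies to $A=[\pt_E]$. Since $(1-\iota\rho)\iota=0$, it shows that
$1-\iota\rho$ has the form $\beta\epsilon$.
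\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}(1):}
Consider setting (iii). The orientation of the representing spectrum is a map
of ring spectra from $\MGL$ \cite{ppr}. Through this map, morphisms
$[W]\to\Sigma^{p,q}[W']$ act additively and functorially on $h$-cohomology. We
have $\iota^*=\kappa$ and $\epsilon^*y=\tr(e\cdot y)$. So (\ref{identities})
gives
\[
\kappa\rho^*=1,\qquad x=\rho^*\kappa(x)+\tr(e\cdot\beta^*x)
\quad\text{for all }x\in h_E(\pt).
\]
Hence $\kappa$ is onto and its kernel is $I$.

Consider setting (ii). A principal $G$-bundle over a finite-dimensional complex
$B$ is pulled back, along a continuous map, from an algebraic bundle
$E_0\to B_0$ with $B_0$ nonsingular. Indeed, one can take for $E_0$ a highly
connected open subset of a representation of $G$ on which the action is free.
Apply Betti realization \cite{ay} to the identities (\ref{identities}) for
$E_0$. It sends $\MGL$ to $MU$ and preserves transfers and Euler classes. The
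spaces involved are fibre bundles over $B_0(\bc)$. So we obtain the same
identities for their fibrewise suspension spectra smashed with $MU$. Pull these
back to $B$. A complex orientation is a map of ring spectra from $MU$, so the
preceding paragraph applies again.

Finally, in setting (i) the three groups involved in a given degree do not
change when $B$ is replaced by a skeleton of large dimension. Thus (i) follows
from (ii). \hfill$\Box$

\section{$K$-theory}

Here we prove part (3). So $X$ is complete, $G=\Aut(X)$, and we are in setting
(iv). The $K$-theory of singular schemes is not homotopy invariant. We
therefore use homotopy invariance only for nonsingular $G$-varieties, and let
the resulting classes act on $E$ as correspondences.

\begin{lemma}\label{kexact}
For every nonsingular $G$-variety $P$, the sequence
\[
\ck_0^{\tg}(P\times\cj)\xrightarrow{\ \tr(e\,\cdot\,)\ }\ck_0^{\tg}(P)
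\xrightarrow{\ \kappa\ }\ck_0^{\tg}(P\times Z)=\ck_0^G(P\times X)
\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
By Thomason \cite{th}, the equivariant $K$-theory of nonsingular varieties
agrees with that of coherent sheaves, is invariant under affine bundles, and
has localization sequences. Since $\tg/L$ is a tower of affine bundles, we may
replace $\tg$ by $L$. The functor $H(-)=\ck^L_0(P\times-)$ satisfies
(\ref{onto}), because equivariant coherent sheaves extend from open subsets.
The rest of the proof of Lemma \ref{exact} applies unchanged.
\end{proof}

Let $P$ be a nonsingular complete $G$-variety, possibly disconnected, and let
$P'$ be one of $\pt$, $\cj$, $Z$. A class $c\in\ck_0^{\tg}(P\times P')$ defines
a map
\[
c_*:\ck_*(E(P))\longrightarrow h_E(P'),\qquad c_*y=p_*(c\cdot y),
\]
where $p:E\times P\times P'\to E\times P'$ is the projection. The map $p$ is
smooth and proper, so $p_*$ preserves perfect complexes and satisfies base
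change and the projection formula. Hence $c\mapsto c_*$ commutes with $\kappa$,
with $\tr$ and with multiplication by $e$. For $P'=Z$ it is the usual action of
a correspondence from $E(P)$ to $E(X)$ over $B$.

\begin{lemma}\label{generate}
Every $x\in h_E(\pt)$ has the form $c_*y$ for some such $P$, some
$c\in\ck_0^{\tg}(P)$ and some $y\in\ck_*(E(P))$.
\end{lemma}

\begin{proof}
The torus $S$ acts trivially on $E$, so an equivariant perfect complex $\cm$ is
the direct sum of its weight components $\cm_\lambda$ (cf.\ \cite{bs}). Since
$B$ is quasi-compact, only finitely many weights occur. As $K$-theory commutes
with filtered unions, $x$ comes from the category of complexes with weights in
some finite $G$-stable set $\Theta\subset\Hom(S,\bc^*)$.

For $\cm$ in this category, the $\cm_\lambda$ form an equivariant complex
$\cm'$ on $E\times\Theta$ whose direct image on $E$ is $\cm$. Put
$P=X\times\Theta$. Let $\cl$ be the $\tg$-equivariant line bundle on $P$ whose
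restriction to $X\times\{\lambda\}$ is the part of weight $\lambda$ in the
direct image of $\co_Z$. Then $\cm'\otimes\cl^{-1}$ has weight zero, and so
descends to $E(P)$.

Let $y$ be the image of $x$ under the exact functor
$\cm\mapsto\cm'\otimes\cl^{-1}$, and let $c=[\cl]$. Since
$R\Gamma(X,\co_X)=\bc$, we have $c_*y=x$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}(3):}
By Lemma \ref{kexact} there is a class $\delta\in\ck_0^{\tg}(X)$ such that
$\kappa\delta$ is the class of the diagonal of $X\times X$. Then
$\kappa\circ\delta_*=(\kappa\delta)_*=1$, so $\kappa$ is onto.

Suppose that $\kappa x=0$, and write $x=c_*y$ as in Lemma \ref{generate}. Let
$c'\in\ck_0^{\tg}(P)$ be the direct image of $(\kappa c)\cdot\delta$ under
$P\times X\to P$. This is the composite of the correspondences $\kappa c$ and
$\delta$, so
\[
c'_*y=\delta_*(\kappa c)_*y=\delta_*\kappa x=0 .
\]
Also $\kappa c'=\kappa c$, because $\kappa\delta$ is the diagonal. By Lemma
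\ref{kexact}, $c-c'=\tr(e\cdot b)$ for some $b\in\ck_0^{\tg}(P\times\cj)$.
Therefore
\[
x=(c-c')_*y=\tr(e\cdot b_*y)\in I .\tag*{$\Box$}
\]

\begin{remark}
In setting (iv) the generators can be described in terms of $B$. Let $\Theta$ be
a $G$-orbit of characters of $S$, and choose a representation of $\tg$ in which
they occur. The endomorphism algebras of the corresponding weight spaces
descend to an Azumaya algebra $\mathcal A_\Theta$ on the finite \'etale cover
$E(\Theta)$ of $B$. The weight decomposition and Morita equivalence give
\[
h_E(\pt)=\bigoplus_\Theta\ck_*(\mathcal A_\Theta).
\]
Thus $\ck_*(E(X))$ is the quotient of this sum by the transfers of the Koszul
relations.
\end{remark}

\begin{conclusion}
The proof of part (1) works one prime at a time. If $\fl[\Delta]$ is
Cohen--Macaulay for a given $\ell$, one may replace $\MGL$ by $\MGL_{(\ell)}$
throughout \S\S3 and 4, and the presentation holds in all $\ell$-local oriented
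theories. We have not computed the cohomology of bundles with singular fibre.
Proposition \ref{converse} shows that for a singular simplicial fan no integral
presentation of the present form holds for all bundles.
\end{conclusion}

\end{document}
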